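\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}
\usepackage[top=1.3in,bottom=1.5in,left=1.4in,right=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Pentagons and the non-realizability of braid groups}
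\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salter and Tshishiku proved that the braid group $B_n(S)$ of a compact surface has no lift to the group of $C^1$ diffeomorphisms when $n\ge6$, or when $n\ge5$ and $S$ has boundary. We give a short proof that uses only the mean value inequality and a fact about $2\times2$ matrices. Lifts of five half-twists would send each point to the vertices of a pentagon, and the braid relations force this pentagon to collapse. The argument also recovers their theorems on mapping class groups and spherical motion groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact connected surface, and let $\Conf_n(S)$ be the space of $n$-element subsets of its interior. Choosing one such subset $X_n$ as a basepoint gives the \emph{surface braid group} $B_n(S)=\pi_1(\Conf_n(S),X_n)$. Write $\Diff(S,\partial S,X_n)$ for the group of diffeomorphisms\footnote{Diffeomorphisms are of class $C^1$ throughout, and manifolds are connected.} that preserve $X_n$ and are the identity on $\partial S$, and write $\Mod(S,n)$ for its group of path components. Dragging the marked points along a braid defines the \emph{point-pushing map}
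\[
\mathcal P:B_n(S)\to\Mod(S,n).
\]
A \emph{lift} of $\mathcal P$ is a homomorphism $\sigma:B_n(S)\to\Diff(S,\partial S,X_n)$ such that $\sigma(\beta)$ represents $\mathcal P(\beta)$ for every $\beta$. When a lift exists, $\mathcal P$ is said to be \emph{realized by diffeomorphisms}.

For closed surfaces of genus at least $2$, Bestvina--Church--Souto \cite{bcs} obstructed lifts by means of the Euler class. Work of Nariman \cite{nariman} suggests that cohomology is of no help for the disk. Salter and Tshishiku \cite[Theorem 1.1]{st} treated all surfaces at once, and the purpose of this note is to give an elementary proof of their result.

\begin{theorem}[Salter--Tshishiku]\label{theorem:surfaces}
Suppose that $n\ge6$, or that $n\ge5$ and $\partial S\ne\varnothing$. Then $\mathcal P:B_n(S)\to\Mod(S,n)$ is not realized by $C^1$ diffeomorphisms.
\end{theorem}

The proof in \cite{st}, which is also discussed in the survey \cite{mt}, passes to the commutator subgroup of $B_m$ for $m\ge5$. It combines the Gorin--Lin theorem \cite{gorinlin} that this subgroup is finitely generated and perfect, the Paris--Rolfsen theorem \cite{parisrolfsen} on inclusions of subsurfaces, and the Thurston stability theorem \cite{thurston}. The proof below uses none of these results.

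The same method gives the two other principal results of \cite{st}. The first is Morita's non-lifting theorem \cite{morita}, in class $C^1$ and in the range of \cite[Theorem 1.2]{st}.

\begin{theorem}\label{theorem:morita}
If $\Sigma_g$ is a closed oriented surface of genus $g\ge2$, then the projection $\Diff^+(\Sigma_g)\to\Mod(\Sigma_g)$ has no section.
\end{theorem}

\begin{remark}
Theorem \ref{theorem:morita} is known even for homeomorphisms, by Markovic \cite{markovic} and Markovic--\v{S}ari\'c \cite{markovicsaric}; Chen--Salter \cite{chensalter} have a short proof. Using Markovic's theory of minimal decompositions, Chen \cite{chen} showed that the mapping class groups of the disk and the sphere with $n\ge6$ marked points do not lift to homeomorphisms. Her theorem does not include the disk with five points or surfaces of positive genus.
\end{remark}

The second result is \cite[Theorem 1.4]{st}. It concerns the group $B_n(S^k,M)$ of motions of $n$ unlinked parameterized $k$-spheres in $M$, where $k\ge1$. The definitions are recalled in Section \ref{section:spheres}.

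\begin{theorem}\label{theorem:spheres}
Suppose that $M=\R^{k+2}$ and $n\ge5$, or that $M=S^{k+2}$ and $n\ge6$. Then the push map of $B_n(S^k,M)$ is not realized by $C^1$ diffeomorphisms.
\end{theorem}

All three proofs rest on one observation. Let $a_1,\dots,a_5$ be lifts of the half-twists along the sides of a pentagon, and suppose that they agree to first order at a point $p$. For $x$ near $p$, the points $a_1(x),\dots,a_5(x)$ are the vertices of another pentagon. The braid relations make each of its sides negligible compared with its diameter. But the diameter of a pentagon is at most twice its longest side, so the five points coincide.

Several ingredients are borrowed. From \cite[Section 3]{st} we take the choice of fixed point, the cyclic system of generators, the device of dividing two generators by a third that commutes with both, and the centralizer argument of Lemma \ref{lemma:linear}. The principle that displacements add to first order, near a fixed point where the derivatives are trivial, is Thurston's \cite{thurston}. Our contribution is to apply it to a single relation, through the identity \eqref{equation:identity}, and to finish with the triangle inequality in a pentagon. This removes both the limiting homomorphism to $\R$ in Thurston's theorem and the study of the commutator subgroup.

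Section \ref{section:pentagons} introduces the five braids, and Section \ref{section:surfaces} proves Theorem \ref{theorem:surfaces}. The remaining two sections, on which that proof does not depend, deduce Theorems \ref{theorem:morita} and \ref{theorem:spheres}.

\section{From configuration spaces to pentagons}\label{section:pentagons}

\begin{definition}
A \emph{pentagon} in a group is a family $(a_i)_{i\in\Z/5}$ of elements such that
\[
a_ia_{i+1}a_i=a_{i+1}a_ia_{i+1}\qquad\text{and}\qquad a_ia_{i+2}=a_{i+2}a_i\qquad\text{for all }i.
\]
It is \emph{constant} if the five elements are equal.
\end{definition}

Homomorphisms take pentagons to pentagons. We will use three immediate consequences of the relations.
\begin{enumerate}[(P1)]
\item The $a_i$ are conjugate to each other, since $a_ia_{i+1}$ conjugates $a_i$ to $a_{i+1}$.
\item Two commuting elements that satisfy the braid relation $fgf=gfg$ are equal.
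\item The element $c=a_{i+3}$ commutes with $a_i$ and $a_{i+1}$. Hence $f=c^{-1}a_i$ and $g=c^{-1}a_{i+1}$ satisfy the braid relation.
\end{enumerate}

For $n\ge5$, choose a disk in $S$ containing exactly five of the marked points. Parameterize it so that these points $x_1,\dots,x_5$ are the consecutive vertices of a regular pentagon. Let $\tau_i\in B_n(S)$ be the counterclockwise half-twist along the side from $x_i$ to $x_{i+1}$. The half-twists along any four consecutive sides are Artin generators for the five-strand braid group of the disk, and any two sides lie in such a chain of four. So Artin's relations show that $(\tau_i)$ is a pentagon.

We need only one property of $\mathcal P$: a diffeomorphism representing $\mathcal P(\tau_i)$ exchanges $x_i$ with $x_{i+1}$ and fixes the other marked points.

\section{Proof of Theorem \ref{theorem:surfaces}}\label{section:surfaces}

A lift $\sigma$ in the diagram
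\[
\xymatrix{ & \Diff(S,\partial S,X_n)\ar[d]\\
B_n(S)\ar[r]_-{\mathcal P}\ar@{-->}[ur]^{\sigma} & \Mod(S,n)}
\]
would carry $(\tau_i)$ to a pentagon of diffeomorphisms. We show that no such pentagon exists.

\para{Step 1: Pentagons of matrices}

\begin{lemma}\label{lemma:linear}
Every pentagon $(A_i)$ in $\GL_2(\R)$ is constant.
\end{lemma}

\begin{proof}
If some $A_i$ is scalar, use (P1). Otherwise, fix $i$ and put $C=A_{i+3}$. As $C$ is not scalar, $\R^2$ has a basis of the form $v,Cv$. A matrix commuting with $C$ is determined by its value on $v$, so it has the form $\alpha I+\beta C$. By (P3) this applies to $A_i$ and $A_{i+1}$. They therefore commute, and are equal by (P2).
\end{proof}

\para{Step 2: The braid relation near the identity}
In this step and the next, $M$ is a manifold of any dimension, possibly with boundary. We compute in charts whose images are balls or half-balls. For nonnegative functions $u$ and $v$, the notation $u=o(v)$ at $p$ means that for each $\epsilon>0$ we have $u\le\epsilon v$ on some neighborhood of $p$. The function $v$ is allowed to vanish.

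\begin{lemma}\label{lemma:braid}
Let $f,g\in\Diff(M)$ fix $p$, with $(Df)_p=(Dg)_p=I$. If $fgf=gfg$, then
\[
|f(x)-g(x)|=o\big(|f(x)-x|+|g(x)-x|\big)\quad\text{at }p.
\]
\end{lemma}

\begin{proof}
Near $p$, put $U=f\circ g-g$ and $V=g\circ f-f$. Then
\begin{equation}\label{equation:identity}
f(x)-g(x)=\big[U(x)-U(f(x))\big]-\big[V(x)-V(g(x))\big].
\end{equation}
Indeed, the right side is $(fg-g-fgf+gf)-(gf-f-gfg+fg)$ evaluated at $x$, and $fgf=gfg$. The maps $U$ and $V$ are $C^1$ with zero derivative at $p$. Given $\epsilon>0$, the mean value inequality makes them $\epsilon$-Lipschitz on a neighborhood of $p$. For $x$ close to $p$, this neighborhood contains $x$, $f(x)$ and $g(x)$, so the two brackets have norm at most $\epsilon|f(x)-x|$ and $\epsilon|g(x)-x|$.
\end{proof}

\para{Step 3: The pentagon collapses}

\begin{proposition}\label{proposition:collapse}
Let $(a_i)$ be a pentagon in $\Diff(M)$. If the $a_i$ have the same value and the same derivative at some point, then $(a_i)$ is constant.
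\end{proposition}

\begin{proof}
The set $Z$ of such points is closed and nonempty. Since $M$ is connected, it is enough to show that the $a_i$ agree on a neighborhood of each $p\in Z$, for then $Z$ is also open. Take charts at $p$ and at the common image $q=a_i(p)$, and for $x$ near $p$ set
\[
\Delta(x)=\max_{i,j}|a_i(x)-a_j(x)|.
\]

Fix $i$, and let $c=a_{i+3}$, $f=c^{-1}a_i$ and $g=c^{-1}a_{i+1}$. By (P3) and the definition of $Z$, Lemma \ref{lemma:braid} applies to $f$ and $g$ at $p$. Being $C^1$, the maps $c$ and $c^{-1}$ are $L$-Lipschitz near $p$ and $q$ respectively, for some $L$. So for $x$ near $p$,
\[
|a_i(x)-a_{i+1}(x)|\le L|f(x)-g(x)|,\qquad |f(x)-x|+|g(x)-x|\le2L\Delta(x).
\]
The lemma now gives $|a_i(x)-a_{i+1}(x)|=o(\Delta(x))$, and this holds for each $i\in\Z/5$. Any two vertices of a pentagon are joined by at most two sides, so
\[
\Delta(x)\le2\max_i|a_i(x)-a_{i+1}(x)|=o(\Delta(x)).
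\]
Thus $\Delta\le\frac12\Delta$ near $p$, which means that $\Delta=0$ near $p$.
\end{proof}

\begin{corollary}\label{corollary:surface}
A pentagon of diffeomorphisms of a surface that has a common fixed point is constant.
\end{corollary}

\begin{proof}
The derivatives at the fixed point form a pentagon in $\GL_2(\R)$. They agree by Lemma \ref{lemma:linear}, so Proposition \ref{proposition:collapse} applies.
\end{proof}

\para{Step 4: Deriving the contradiction}
Suppose that $\sigma$ is a lift of $\mathcal P$, and put $a_i=\sigma(\tau_i)$. The $a_i$ have a common fixed point: a sixth marked point if $n\ge6$, and any boundary point if $\partial S\ne\varnothing$. Corollary \ref{corollary:surface} gives $a_1=a_2$. But $a_1$ moves $x_1$ and $a_2$ fixes it. \qed

\section{The Morita non-lifting theorem}\label{section:morita}

Here the fixed point comes from a hyperelliptic involution, as in \cite[Section 4]{st}. Following Chen--Salter \cite{chensalter}, we locate it in the universal cover.

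\begin{proof}[Proof of Theorem \ref{theorem:morita}]
Let $\iota$ be a hyperelliptic involution of $\Sigma_g$. The quotient map $\Sigma_g\to S^2$ has $2g+2\ge6$ branch points. Draw an embedded pentagon in $S^2$ that has five of them as vertices and avoids the others, and let $*\in\Sigma_g$ lie over a sixth. The preimages of the sides are $\iota$-invariant simple closed curves $c_i$ missing $*$. The curve $c_i$ crosses $c_{i+1}$ once and is disjoint from $c_{i+2}$. The Dehn twists $T_{c_i}$ therefore form a nonconstant pentagon in the pointed mapping class group $\Mod(\Sigma_g,*)$, and they commute with the element $[\iota]$ of order two \cite[Chapter 3]{fm}.

Let $\pi=\pi_1(\Sigma_g,*)$. By the Dehn--Nielsen--Baer theorem, $\Mod(\Sigma_g)$ embeds in $\Out(\pi)$, and its preimage in $\Aut(\pi)$ is $\Mod(\Sigma_g,*)$ \cite[Chapter 8]{fm}. Given a section $\sigma$, let $G$ be the group of all lifts of elements of $\sigma(\Mod(\Sigma_g))$ to the universal cover $\R^2$. Conjugation on the deck group $\pi$ defines a homomorphism $G\to\Mod(\Sigma_g,*)$. It maps $\pi$ isomorphically onto $\Inn(\pi)$ and induces an isomorphism on the quotients, so it is an isomorphism.

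Thus $\Mod(\Sigma_g,*)$ acts faithfully on $\R^2$ by orientation-preserving diffeomorphisms. By Ker\'ekj\'art\'o's theorem \cite{ck}, a nontrivial orientation-preserving homeomorphism of $\R^2$ of finite order has exactly one fixed point. The twists $T_{c_i}$ all fix the unique fixed point of $[\iota]$, contradicting Corollary \ref{corollary:surface}.
\end{proof}

\section{Proof of Theorem \ref{theorem:spheres}}\label{section:spheres}

Regard $\R^{k+2}=\R^{k+1}\times\R$ as a subset of $M$. An embedding $\phi:\coprod_nS^k\to M$ is \emph{unlinked} if it is isotopic to the one given by $v\mapsto(v,j)$ on the $j$th sphere. Let $\Conf_n(S^k,M)$ be the space of unlinked embeddings modulo permutation of the spheres, and put $B_n(S^k,M)=\pi_1(\Conf_n(S^k,M),[\phi])$. Let $\mathcal D(M,[\phi])$ be the stabilizer of $[\phi]$ in the group of compactly supported diffeomorphisms isotopic to the identity. An element of $\mathcal D(M,[\phi])$ that preserves one of the spheres fixes it pointwise. Isotopy extension defines the push map
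\[
\mathcal P:B_n(S^k,M)\to\pi_0\big(\mathcal D(M,[\phi])\big),
\]
and representatives of $\mathcal P(\beta)$ permute the spheres as $\beta$ does.

\para{Step 1: A pentagon of motions}
To a point $(r,t)$ of the half-plane $H=(0,\infty)\times\R$, assign the embedding $v\mapsto(rv,t)$ of $S^k$. Distinct points give disjoint spheres, and the points $(1,1),\dots,(1,n)$ give an unlinked embedding. As $\Conf_n(H)$ is connected, we obtain a map $\Conf_n(H)\to\Conf_n(S^k,M)$. After a change of basepoint, it carries the half-twists of Section \ref{section:pentagons} to a pentagon in $B_n(S^k,M)$.

A lift of $\mathcal P$ would then give a pentagon $(a_i)$ in $\mathcal D(M,[\phi])$ that permutes five of the spheres by distinct transpositions and fixes the other spheres pointwise. This pentagon is not constant. By Proposition \ref{proposition:collapse}, it remains to find a point where the $a_i$ agree to first order.

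\para{Step 2: A point of agreement}
If $M=\R^{k+2}$, take any point outside the five compact supports.

If $M=S^{k+2}$ and $n\ge6$, take a point $p$ on a sixth sphere, and let $T\subset T_pM$ be the tangent space of that sphere. The derivatives $A_i=(Da_i)_p$ are the identity on $T$. By Lemma \ref{lemma:linear}, they all induce the same map on the two-dimensional quotient $T_pM/T$. Hence $F=A_{i+3}^{-1}A_i$ and $G=A_{i+3}^{-1}A_{i+1}$ are the identity on both $T$ and $T_pM/T$. This gives
\[
(F-I)(G-I)=0=(G-I)(F-I),
\]
so $F$ and $G$ commute. By (P3) and (P2) they are equal, and so $A_i=A_{i+1}$ for all $i$. \qed

\end{document}
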